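\documentclass[reqno,letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,times,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\LSH}{\mathrm{LSH}}
\newcommand{\Ent}{\mathrm{Ent}_\mu}

\begin{document}

\title{A Short Proof of the Equivalence of Strong Hypercontractivity and the Strong Logarithmic Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Graczyk, Kemp and Loeb that strong hypercontractivity (\ref{sHC}) and the strong logarithmic Sobolev inequality (\ref{sLSI}) are equivalent for log-subharmonic functions. The proof applies to every rotation-invariant probability measure on $\R^n$, so the exponential type hypotheses of the original theorem can be dropped. A separate argument shows that in dimension $n\ge3$, and under moment conditions in lower dimensions, (\ref{sHC}) then holds for all log-subharmonic functions in $L^p$.
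\end{abstract}

\tableofcontents

\section{Introduction}\label{sect intro}

This paper concerns two inequalities for logarithmically subharmonic functions on $\R^n$. Their equivalence was conjectured by Graczyk, Kemp and Loeb in \cite{GKL1} and is the main theorem of their paper \cite{GKL2}. Formally, it follows from the differentiation by which Gross \cite{Gross} related Nelson's hypercontractivity \cite{Nelson} to the logarithmic Sobolev inequality. The work lies in justifying that differentiation, because a subharmonic function cannot be cut off. Our purpose is to show that the sub-mean value inequality supplies all the estimates that are needed.

A function $u\colon\R^n\to[-\infty,\infty)$, not identically $-\infty$, is \emph{subharmonic} if it is upper semi-continuous and $u(x)$ is at most the mean of $u$ over each sphere centred at $x$. A function $f\ge0$ is \emph{log-subharmonic}, written $f\in\LSH$, if $\ln f$ is subharmonic. Such an $f$ is locally bounded and, by Jensen's inequality, subharmonic. The cone $\LSH$ is preserved by translations, dilations, positive powers, and $f\mapsto\max(f,\e)$.

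\begin{notation}
Throughout, $\mu$ is an $O(n)$-invariant Borel probability measure on $\R^n$, $\|f\|_p=(\int|f|^p\,d\mu)^{1/p}$, and $c>0$ is fixed. We write
\[ f_r(x)=f(rx),\qquad Ef(x)=x\cdot\nabla f(x),\qquad \Ent(g)=\int g\ln g\,d\mu-\|g\|_1\ln\|g\|_1, \]
with $0\ln0=0$. For a $C^1$ function $g$, the statement $g\in L^p_E(\mu)$ means that $g$ and $Eg$ are both in $L^p(\mu)$. For $0<p\le q<\infty$, the closure of $\LSH\cap L^q(\mu)$ in $\LSH\cap L^p(\mu)$ is denoted $\LSH^{p<q}(\mu)$.
\end{notation}

\begin{definition}
The {\bf strong logarithmic Sobolev inequality} for a function $g$ is
\begin{equation}\label{sLSI}\tag{sLSI}
\Ent(g)\le\frac c2\int Eg\,d\mu .
\end{equation}
{\bf Strong hypercontractivity} for a function $f$ and exponents $0<p\le q<\infty$ is the statement
\begin{equation}\label{sHC}\tag{sHC}
\|f_r\|_q\le\|f\|_p\qquad\text{for }0<r\le(p/q)^{c/2}.
\end{equation}
\end{definition}

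Janson \cite{Janson} discovered (\ref{sHC}) for holomorphic functions and Gaussian measure, and his result was carried over to $\LSH$ in \cite{GKL1}. The theorem of \cite{GKL2} treats measures of \emph{Euclidean exponential type} $p$. These have a density $\rho>0$ such that $|x|^p\rho(ax+y)/\rho(x)$ is bounded on $\R^n\times\{|y|\le s\}$ for each $a>1$ and $s\ge0$, and $\rho(ax)/\rho(x)$ is bounded uniformly for $a>1$ close to $1$.

\begin{theorem}[Graczyk, Kemp, Loeb {\cite[Theorem 1.14]{GKL2}}]\label{thm GKL}
Let $\mu$ be an $O(n)$-invariant probability measure on $\R^n$.
\begin{itemize}
\item[(1)] Suppose $\mu$ has Euclidean exponential type $p$ for every $p>0$. Then (\ref{sLSI}), for sufficiently smooth and integrable $g\in\LSH$, implies (\ref{sHC}) on $\LSH^{p<q}(\mu)$ for all $0<p\le q<\infty$.
\item[(2)] Suppose $\mu$ has Euclidean exponential type $p$ for some $p>1$. Then (\ref{sHC}) on these spaces implies (\ref{sLSI}) on $\LSH\cap C^1\cap L^1_E(\mu)$.
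\end{itemize}
\end{theorem}

The proof in \cite{GKL2} has three layers: $L^p(\mu)$ bounds and continuity for the dilated convolution of \cite{GGS,GG}, a Sobolev density theorem, and dominating functions for the rotational averages of the terms in Gross's derivative. The closest later work we know is that of Eldredge \cite{Eldredge}, who proved the equivalence for heat kernel measures on stratified Lie groups by means of two-sided heat kernel bounds. In Euclidean space those measures are Gaussian.

\subsection{Main Results}

We prove Theorem \ref{thm GKL} in the following stronger form.

\begin{theorem}\label{thm main}
For any $O(n)$-invariant probability measure $\mu$ on $\R^n$ and any $c>0$, the following are equivalent.
\begin{itemize}
\item[(a)] (\ref{sLSI}) holds for every $g\in\LSH\cap C^\infty$ with $\inf g>0$ that lies in $L^p_E(\mu)$ for some $p>1$.
\item[(b)] (\ref{sHC}) holds for all $0<p\le q<\infty$ and every $f\in\LSH\cap L^q(\mu)$.
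\item[(c)] (\ref{sLSI}) holds for every $g\in\LSH\cap C^1\cap L^1_E(\mu)$.
\end{itemize}
If $\mu$ has a strictly positive density, they imply (\ref{sHC}) for every $f\in\LSH^{p<q}(\mu)$.
\end{theorem}

Each precise meaning given in \cite{GKL2} to ``sufficiently smooth and integrable'' includes the functions in (a). Thus part (1) of Theorem \ref{thm GKL} follows from (a)$\Rightarrow$(b) and the last assertion, and part (2) follows from (b)$\Rightarrow$(c).

Three observations take the place of the earlier machinery.
\begin{itemize}
\item If $f\in\LSH\cap L^q(\mu)$ and $b<1$, the supremum of $f$ over the ball of radius $b|x|+1$ is again in $L^q(\mu)$. This one function dominates both the approximation and the differentiation, so no operator bounds or density theorem are required.
\item After an average over dilations, $E$ acts as a difference quotient. No gradient has to be estimated, and the weight $|x|^p$ never appears.
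\item For the converse, we use (\ref{sHC}) with $q=1$ and $p\uparrow1$, instead of $p=1$ and $q\downarrow1$. The dilation and the varying exponent then lie on opposite sides of the inequality, and the entropy appears by monotone convergence.
\end{itemize}
The tools themselves are classical. The first observation rests on the usual comparison of the maximum of a subharmonic function with its mean on a larger sphere \cite{HK}. The second is the standard way of placing a vector in the domain of a semigroup generator \cite[Chapter 1]{Pazy}; we apply it to the dilated convolution of \cite{GGS,GG,GKL2}. The derivative computed in Section \ref{sect forward} is Gross's \cite{Gross}.

The proof of Theorem \ref{thm main} is complete at the end of Section \ref{sect equivalence}. In Section \ref{sect full} we add a complement, which removes the restriction to $\LSH^{p<q}(\mu)$.

\begin{theorem}\label{thm full}
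Let $\mu$ satisfy the equivalent conditions of Theorem \ref{thm main}. If $n=2$, assume that $\int|x|^\beta\,d\mu<\infty$ for all $\beta>0$. If $n=1$, assume that $\int e^{\beta|x|}\,d\mu<\infty$ for all $\beta>0$. Then (\ref{sHC}) holds for all $0<p\le q<\infty$ and every $f\in\LSH\cap L^p(\mu)$.
\end{theorem}

\begin{remark}
Integrating $|x|^p\rho(2x)\le C\rho(x)$ shows that a measure of exponential type $p$ has a finite $p$th moment. So for $n\ge2$, Theorem \ref{thm full} applies under the hypotheses of Theorem \ref{thm GKL}(1). According to \cite[Remark 1.4]{Eldredge}, the journal version of \cite{GKL2} reaches this conclusion under an additional subhomogeneity assumption on $\mu$.
\end{remark}

\subsection{Spherical Means}

Let $m_u(t)$ denote the mean of $u$ over the sphere $\{|x|=t\}$. Rotation invariance is used only through the identity
\begin{equation}\label{eq polar}
\int u\,d\mu=\int m_u(|x|)\,\mu(dx),
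\end{equation}
valid when $u$ is non-negative or integrable. Let $\varphi_\e\ge0$ be a smooth radial function of integral $1$ supported in $B(0,\e)$. If $u\ge0$ is subharmonic, then $u*\varphi_\e$ is smooth and subharmonic, and
\begin{equation}\label{eq mollify}
u(x)\le u*\varphi_\e(x)\le\sup_{B(x,\e)}u .
\end{equation}
By upper semi-continuity, the right side tends to $u(x)$ as $\e\downarrow0$, at every $x$.

The next two lemmas are well known; compare \cite{HK} and \cite[Lemmas 1.19 and 3.10]{GKL2}. We include their proofs.

\begin{lemma}\label{lem means}
Let $u\ge0$ be subharmonic and let $0<r\le1$. Then $m_u$ is non-decreasing, and $\|u_r\|_1\le\|u\|_1$. If moreover $u\in C^1\cap L^1_E(\mu)$, then
\begin{equation}\label{eq chord}
\int(u-u_r)\,d\mu\le(1-r)\,r^{1-n}\int Eu\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$, the divergence theorem shows that $t^{n-1}m_u'(t)$ is a fixed positive multiple of $\int_{B(0,t)}\Delta u\,dx$, so it is non-negative and non-decreasing. Hence $0\le m_u'\le r^{1-n}m_u'(t)$ on $[rt,t]$. Since $t\,m_u'(t)=m_{Eu}(t)$,
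\[ 0\le m_u(t)-m_u(rt)\le(1-r)\,r^{1-n}\,m_{Eu}(t). \]
Applying this to $u*\varphi_\e$ and letting $\e\downarrow0$ gives the first inequality in general, and the second for $u\in C^1$. Now integrate, using (\ref{eq polar}).
\end{proof}

\subsection{Averaging Property}

\begin{lemma}\label{lem average}
Let $f\in\LSH$ with $\inf f>0$, and let $\nu$ be a compactly supported probability measure on $(0,\infty)\times\R^n$. Then $h(x)=\int f(ax+y)\,\nu(da,dy)$ is in $\LSH$.
\end{lemma}

\begin{proof}
Since $f$ is locally bounded, $h$ is upper semi-continuous by Fatou's lemma. Fix $x$, and let $\nu_x$ be the probability measure with density $f(ax+y)/h(x)$ with respect to $\nu$. By Jensen's inequality,
\[ \ln h(z)-\ln h(x)=\ln\int\frac{f(az+y)}{f(ax+y)}\,d\nu_x\ge\int\big[\ln f(az+y)-\ln f(ax+y)\big]\,d\nu_x . \]
As $\ln f$ is subharmonic and locally bounded, the right side has non-negative mean as $z$ ranges over any sphere centred at $x$.
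\end{proof}

\section{Dominated Approximation by $\LSH$ Functions}\label{sect approx}

In this section we fix $f\in\LSH$ and $b\in(0,1)$, and set
\begin{equation}\label{eq F}
F(x)=\max\Big(1,\ \sup_{|y|\le b|x|+1}f(y)\Big).
\end{equation}
This is a finite, non-decreasing function of $|x|$.

\subsection{An Integrable Majorant}

\begin{lemma}\label{lem majorant}
If $0<q<\infty$ and $f\in L^q(\mu)$, then $F\in L^q(\mu)$.
\end{lemma}

\begin{proof}
Put $u=f^q$ and $K=2/(1-b)$. If $t\ge K$ and $|y|\le bt+1$, then $B(y,t/K)\subset B(0,t)$. Since $u\ge0$ is subharmonic and $m_u$ is non-decreasing,
\[ u(y)\le\fint_{B(y,t/K)}u\le K^n\fint_{B(0,t)}u\le K^nm_u(t), \]
where $\fint$ denotes the Lebesgue average. Thus $F(x)^q\le1+K^nm_u(|x|)$ for $|x|\ge K$, and the right side is integrable by (\ref{eq polar}). On $\{|x|\le K\}$ the function $F$ is bounded.
\end{proof}

\subsection{Averaging the Dilated Convolution}

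For $\e,\delta\in(0,1)$, define
\begin{equation}\label{eq h}
k=\max(f,\e)*\varphi_\e,\qquad h(x)=\frac1\delta\int_0^\delta k(be^{-t}x)\,dt .
\end{equation}

\begin{lemma}\label{lem smooth}
The function $h$ is in $\LSH\cap C^\infty$, and at every point of $\R^n$,
\[ \e\le h\le F,\qquad |Eh|\le F/\delta,\qquad \lim_{\e\downarrow0}\,\lim_{\delta\downarrow0}\,h=f_b . \]
\end{lemma}

\begin{proof}
The function $h$ is smooth because $k$ is, and it is in $\LSH$ by Lemma \ref{lem average} applied to $\max(f,\e)$. Moreover,
\[ Eh(x)=-\frac1\delta\int_0^\delta\frac{d}{dt}\,k(be^{-t}x)\,dt=\frac{k(bx)-k(be^{-\delta}x)}{\delta}. \]
Both bounds follow, because $\e\le k(y)\le F(x)$ whenever $|y|\le b|x|$. Finally, $h(x)\to k(bx)$ as $\delta\downarrow0$ by continuity, and $k(bx)\to f(bx)$ as $\e\downarrow0$ by (\ref{eq mollify}).
\end{proof}

\section{The Equivalence of (\ref{sLSI}) and (\ref{sHC})}\label{sect equivalence}

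We now prove Theorem \ref{thm main}. The implication (c)$\Rightarrow$(a) is trivial.

\subsection{From (\ref{sHC}) to (\ref{sLSI})}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(c)}]
Let $g\in\LSH\cap C^1\cap L^1_E(\mu)$. If $\|g\|_1=0$, both sides of (\ref{sLSI}) vanish, since $\nabla g=0$ wherever $g=0$. So by homogeneity we may assume $\|g\|_1=1$. Let $0<p<1$ and $r=p^{c/2}$. By (b) with $q=1$, and since $\|g\|_p\le1$,
\[ \int g_r\,d\mu\le\|g\|_p\le\int g^p\,d\mu . \]
Together with (\ref{eq chord}), this gives
\[ \int\frac{g-g^p}{1-p}\,d\mu\le\int\frac{g-g_r}{1-p}\,d\mu\le\frac{1-p^{c/2}}{1-p}\;r^{1-n}\int Eg\,d\mu . \]
Let $p\uparrow1$. The right side tends to $\frac c2\int Eg\,d\mu$. By convexity of $p\mapsto g^p$, the integrable functions $(g-g^p)/(1-p)$ increase to $g\ln g$. So the left side tends to $\Ent(g)$.
\end{proof}

\subsection{From (\ref{sLSI}) to (\ref{sHC})}\label{sect forward}

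\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Replacing $f$ by $f^p$ and $q$ by $q/p$, we may assume $p=1$. The case $q=1$ is contained in Lemma \ref{lem means}. So let $q>1$ and $f\in\LSH\cap L^q(\mu)$. Put $P(s)=s^{-2/c}$ and $r_0=q^{-c/2}$, so that $1\le P(s)<q$ for $r_0<s\le1$. Fix $b,\e,\delta\in(0,1)$, and define $F$ and $h$ by (\ref{eq F}) and (\ref{eq h}). By Lemma \ref{lem majorant}, $F\in L^q(\mu)$.

\medskip\noindent\emph{Step 1: the inequality for $h$.}
Let $g=(h_s)^{P(s)}$, a smooth $\LSH$ function depending on $s$. The chain rule gives
\begin{equation}\label{eq ds}
s\,\frac{\partial g}{\partial s}=Eg-\frac2c\,g\ln g .
\end{equation}
Fix $s_0\in(r_0,1)$, and put $q_0=P(s_0)<q$. Since $1\le F_s\le F$, Lemma \ref{lem smooth} shows that for $s\in[s_0,1]$,
\[ \e^{q}\le g\le F^{q_0},\qquad |Eg|=P(s)\,(h_s)^{P(s)-1}\,|(Eh)_s|\le\frac q\delta\,F^{q_0}. \]
Hence $g\in L^{q/q_0}_E(\mu)$, and (a) applies to $g$. Also, as $q_0<q$, the right side of (\ref{eq ds}) is bounded in absolute value by $CF^q$, with $C$ independent of $s\in[s_0,1]$. We may therefore differentiate $\ln\|h_s\|_{P(s)}=s^{2/c}\ln\int g\,d\mu$ under the integral sign:
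\[ s\,\frac{d}{ds}\ln\|h_s\|_{P(s)}=\frac{s^{2/c}}{\|g\|_1}\left[\int Eg\,d\mu-\frac2c\,\Ent(g)\right]\ge0 . \]
As $s_0$ was arbitrary, $\|h_s\|_{P(s)}\le\|h\|_1$ for $r_0<s\le1$.

\medskip\noindent\emph{Step 2: removing the smoothing.}
Let $\delta\downarrow0$ and then $\e\downarrow0$. Both $h$ and $h_s$ are dominated by $F$, so Lemmas \ref{lem smooth} and \ref{lem means} give
\begin{equation}\label{eq almost}
\|f_{bs}\|_{P(s)}\le\|f_b\|_1\le\|f\|_1\qquad(0<b<1,\ \ r_0<s\le1).
\end{equation}

\noindent\emph{Step 3: the endpoint.}
Given $0<r\le r_0$, take $b=r/s$ in (\ref{eq almost}) to get $\|f_r\|_{P(s)}\le\|f\|_1$. As $s\downarrow r_0$ we have $P(s)\uparrow q$, and Fatou's lemma yields $\|f_r\|_q\le\|f\|_1$.
\end{proof}

\begin{proof}[Proof of the last assertion]
Let $f^{(j)}\in\LSH\cap L^q(\mu)$ converge to $f$ in $L^p(\mu)$. Along a subsequence, $f^{(j)}\to f$ almost everywhere. The null sets of $\mu$ are those of Lebesgue measure, so also $f^{(j)}_r\to f_r$ almost everywhere. For $0<r\le(p/q)^{c/2}$, Fatou's lemma and (b) give
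\[ \|f_r\|_q\le\liminf_j\|f^{(j)}_r\|_q\le\lim_j\|f^{(j)}\|_p=\|f\|_p . \]
This completes the proof of Theorem \ref{thm main}, and with it that of Theorem \ref{thm GKL}.
\end{proof}

\section{Strong Hypercontractivity on the Full Cone}\label{sect full}

To prove Theorem \ref{thm full}, we slow the growth of a subharmonic function by gluing it to a fundamental solution of the Laplacian. Let $G(t)=\int_1^t\tau^{1-n}\,d\tau$ for $t\ge0$. Then $G(|x|)$ is subharmonic on $\R^n$ and harmonic away from the origin. Since $G$ is bounded above when $n\ge3$, the hypotheses of Theorem \ref{thm full} give, in every dimension,
\begin{equation}\label{eq moments}
\int e^{\beta G(|x|)}\,\mu(dx)<\infty\qquad\text{for all }\beta>0 .
\end{equation}

\begin{proposition}\label{prop truncate}
Let $u$ be subharmonic on $\R^n$, and let $U(t)=\max_{|x|\le t}u(x)$. For large $R$ there are subharmonic functions $v_R$ with $v_R(x)\le U(|x|)$, converging pointwise to $u$ as $R\to\infty$, such that each $v_R$ is bounded above on $\{|x|\ge R\}$ by an affine function of $G(|x|)$.
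\end{proposition}

\begin{proof}
For $t>0$, $U(t)$ is a finite, non-decreasing, convex function of $G(t)$. This is Hadamard's three spheres theorem \cite[Chapter 2]{HK}, that is, the maximum principle for $u-\beta G(|x|)$ on annuli. Let $\beta_R\ge0$ be the right derivative of this convex function at $G(R)$; it is non-decreasing in $R$. If $\beta_R\le\beta<\infty$ for all $R$, then $U(t)\le U(1)+\beta G(t)$ for $t\ge1$, and we may take $v_R=u$.

Otherwise $\beta_R\to\infty$. For $R$ so large that $\beta_R>0$, set
\[ \ell_R(x)=U(R)+\beta_R\big(G(|x|)-G(R)\big),\qquad
v_R=\begin{cases}\max(u,\ell_R)&\text{on }\{|x|<R\},\\ \ell_R&\text{on }\{|x|\ge R\}.\end{cases} \]
Since $u\le\ell_R$ on $\{|x|=R\}$, the function $v_R$ is upper semi-continuous. It is subharmonic in the open ball. At all other points it satisfies the sub-mean value inequality, because it equals $\ell_R$ there and $v_R\ge\ell_R$ everywhere. So $v_R$ is subharmonic on $\R^n$.

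A convex function lies above its tangents, so $\ell_R(x)\le U(|x|)$ for $x\ne0$, and also for $x=0$ by passing to the limit. Thus $v_R(x)\le U(|x|)$. Using the tangent inequality at radius $|x|+1$ instead, we find
\[ \ell_R(x)\le U(|x|+1)-\beta_R\big(G(|x|+1)-G(|x|)\big)\longrightarrow-\infty . \]
Hence $v_R\to u$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm full}]
As in Section \ref{sect forward}, we may assume $p=1<q$. Let $f\in\LSH\cap L^1(\mu)$ and $b\in(0,1)$, and apply Proposition \ref{prop truncate} to $u=\ln f_b$. By (\ref{eq moments}), $e^{v_R}\in\LSH\cap L^q(\mu)$, so (b) gives
\[ \|(e^{v_R})_s\|_{P(s)}\le\|e^{v_R}\|_1\qquad(r_0<s\le1). \]
Now $e^{v_R}\to f_b$ pointwise, and $e^{v_R}\le F$, where $F\in L^1(\mu)$ by Lemma \ref{lem majorant}. Fatou's lemma on the left and dominated convergence on the right, together with Lemma \ref{lem means}, give (\ref{eq almost}). Step 3 of Section \ref{sect forward} then yields (\ref{sHC}).
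\end{proof}

\end{document}
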